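\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sub}{\subseteq}

\begin{document}

\title[Computable locally compact groups]{Computable locally compact groups: Hilbert's fifth problem and Tannaka--Krein duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two basic structure theorems for non-abelian groups are computable. First, there is an algorithm that approximates any computably locally compact group by Lie groups, as in the Gleason--Yamabe theorem. Second, every compact Polish group has a countable discrete dual which is computably presentable exactly when the group has an effectively compact presentation. We also show that compactly generated Lie groups are computably categorical and have an arithmetical isomorphism problem, and that Dobritsa's theorem has no analogue for non-abelian compact groups.
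\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
There are two classical ways to understand a locally compact group. One can approximate it by Lie groups, and, if it is compact or abelian, one can exchange it for a dual object. In computable mathematics these tools have been developed for groups that are abelian or totally disconnected. The present paper removes both restrictions.

Our first main result is that \emph{the Gleason--Yamabe theorem is uniformly computable for all locally compact Polish groups}. We complement it by showing that the analytic structure of a Lie group can be computed from its topological presentation. Together these results form an effective solution of Hilbert's fifth problem. Our second main result is that \emph{Tannaka--Krein duality is computable for all compact Polish groups}. The dual is a countable algebraic structure with decidable equality, so the theory of computable structures applies to it directly.

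Subsection~\ref{ss:background} describes earlier work. The results are stated in Subsections~\ref{ss:GY}--\ref{ss:consequences}, and Subsection~\ref{ss:open} lists what we leave open.

\subsection{Computable topological groups}\label{ss:background}
A Polish group is computable if it carries a computable complete metric for which the operations are computable \cite{MeMo,Mel}. For locally compact groups one also asks for effective access to compact neighbourhoods. This gives the \emph{computably locally compact} groups and, in the compact case, the \emph{effectively compact} groups. The notion agrees with the usual one for discrete groups \cite{KMN}. It also agrees with the definition of La Roche \cite{LaRoche} and Smith \cite{Smith} for profinite groups \cite{DM}.

The subject has advanced mainly through dualities with discrete structures. Continuing \cite{Mel}, Lupini, Melnikov and Nies \cite{LMN} showed that a connected compact abelian group has an effectively compact presentation exactly when its Pontryagin dual has a computable one. They also computed the duals of totally disconnected locally compact (t.d.l.c.) abelian groups, which they presented as inverse limits of discrete groups. Melnikov and Nies \cite{MNtdlc} then found a computable duality for all t.d.l.c.\ groups, based on compact open cosets; see also \cite{MNg}. Koh, Melnikov and Ng \cite{KMN} ask whether the discrete and profinite theories are parts of a general theory of computable topological groups.

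Characters and open cosets give no information about a group such as $SU(2)$, and much less is known for groups of this kind. The closest results that we know are the computability of Haar measure on effectively compact groups \cite{Rute,PSZ}, the constructive Peter--Weyl theorem of Coquand and Spitters \cite{CS} (surveyed in \cite{Inoue}), and the effective metrizations and Chabauty spaces of \cite{KMN,MNlc}. We are not aware of an earlier effective version of either theorem in our title.

\subsection{Approximation by Lie groups: the first main result}\label{ss:GY}
All groups are Polish, and Lie groups may be disconnected. A locally compact group $G$ is \emph{pro-Lie} if every neighbourhood of $1$ contains a compact normal subgroup $N$ with $G/N$ a Lie group. Compact, connected and abelian locally compact groups are pro-Lie.

A computable map is \emph{effectively proper} if preimages of effectively compact sets are effectively compact, uniformly. A \emph{computable pro-Lie presentation} is a sequence of computably locally compact Lie groups $L_n$ and computable, effectively proper epimorphisms $L_{n+1}\to L_n$, all given uniformly in $n$. This definition is modelled on the inverse limit presentations of \cite{LaRoche,Smith,LMN}.

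\begin{theorem}\label{thm:GY}\mbox{}
\begin{enumerate}
\item Given a computably locally compact group $G$ and a c.e.\ open set $U\ni 1$, one can uniformly compute a c.e.\ open subgroup $H$, a computably locally compact Lie group $L$, and a computable, effectively proper epimorphism $H\to L$ whose kernel lies in $U$.
\item A locally compact pro-Lie group has a computably locally compact presentation if, and only if, it is the limit of a computable pro-Lie presentation. Both directions are uniform, and the limit obtained from a given presentation is computably isomorphic to it.
\end{enumerate}
\end{theorem}

The algorithm needs no advice about the structure of $G$. In the t.d.l.c.\ case, (1) amounts to an effective form of van Dantzig's theorem, which is implicit in \cite{MNg}.

The Lie groups in Theorem~\ref{thm:GY} are produced only as topological groups. The next theorem recovers their analytic structure.

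\begin{theorem}\label{thm:Lie}
Let $L$ be a computably locally compact group which is locally Euclidean, and hence a Lie group.
\begin{enumerate}
\item The Lie algebra of $L$ has a basis in which the structure constants are computable reals, $\exp\colon\RR^d\to L$ is computable, and its local inverse $\log$ is computable near $1$.
\item If $L$ is compactly generated, then any two computably locally compact presentations of $L$ are computably isomorphic.
\end{enumerate}
\end{theorem}

\subsection{Compact groups: the second main result}\label{ss:TK}
Let $G$ be compact, with normalized Haar integral $h$. Let $R(G)$ be the algebra of real representative functions, that is, of continuous real functions whose translates span a finite-dimensional space. Besides the pointwise product, it carries the convolution
\[(a\star b)(x)=\int a(y)\,b(y^{-1}x)\,dy.\]
By Tannaka's theorem $R(G)$ determines $G$. However, $R(G)$ is uncountable, and equality in it is no easier to decide than equality of reals. Let $\kk$ be the field of real algebraic numbers.

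\begin{definition}\label{def:form}
An \emph{algebraic form} of $G$ is a unital $\kk$-subalgebra $\cA$ of $R(G)$ which is closed under $\star$, spans $R(G)$ over $\RR$, and satisfies $h(\cA)\sub\kk$. We regard it as a countable discrete structure $(\cA;+,\cdot,\star,1)$.
\end{definition}

For a profinite group, the locally constant $\kk$-valued functions are an algebraic form. For an abelian group, so are the real-valued linear combinations of characters with algebraic coefficients; this is a real form of the group algebra of the Pontryagin dual.

\begin{theorem}\label{thm:TK}
Every compact Polish group $G$ has an algebraic form $G^\vee$, unique up to isomorphism, and $G^\vee$ determines $G$ up to topological isomorphism. The following are equivalent:
\begin{enumerate}
\item $G$ has an effectively compact presentation;
\item the discrete structure $G^\vee$ has a computable presentation.
\end{enumerate}
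Both implications are uniform. Applying one after the other to a presentation of $G$ returns a computably isomorphic presentation.
\end{theorem}

This is the counterpart of \cite[Theorem~1.1]{LMN} for arbitrary compact groups. The non-effective part is close to classical results of Tannaka, Krein and Chevalley \cite{Chevalley,HR}. The new point is that exact algebraic data can be extracted from numerical approximations.

\subsection{Consequences and limitations}\label{ss:consequences}
\subsubsection{Classification problems}
Compact abelian Lie groups have arithmetical characterization and isomorphism problems \cite{LMN}. The complexity of non-abelian Lie groups, even of $SO_3(\RR)$, is raised as a question in \cite{KMN}. We obtain a general upper bound.

\begin{corollary}\label{cor:class}\mbox{}
\begin{enumerate}
\item Within the computable Polish groups, the characterization problem and the isomorphism problem for compactly generated Lie groups are arithmetical.
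\item For every compact Polish group, the oracles that compute an effectively compact presentation of it are exactly those that compute a copy of one fixed countable structure.
\end{enumerate}
\end{corollary}

\subsubsection{The failure of Dobritsa's theorem}
A theorem of Dobritsa \cite{Dobritsa} gives every computable abelian group a computable copy in which linear independence is decidable. Dually, it yields a tower of compact abelian Lie groups, each described by finite data. This is the main algebraic tool of \cite{Mel,LMN}, and computable profinite groups come with such towers by definition. One might therefore expect that every effectively compact group has one. This is false.

\begin{theorem}\label{thm:counter}
There is an effectively compact group $G$ with the following property. If $(N_m)$ is any sequence of closed normal subgroups with trivial intersection such that each $G/N_m$ is a Lie group, then the function $m\mapsto\dim G/N_m$ computes the halting problem.
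\end{theorem}

Thus Theorem~\ref{thm:GY} cannot be improved to supply the dimensions of the Lie groups, even after a change of presentation. In particular, Theorem~\ref{thm:Lie}(1) is necessarily non-uniform.

\subsection{What is left open}\label{ss:open}
We do not know whether Theorem~\ref{thm:Lie}(1) becomes uniform when the dimension and a neighbourhood without non-trivial subgroups are supplied. We have not determined the exact complexities in Corollary~\ref{cor:class}(1). We also do not know whether every locally compact group has a discrete dual that preserves computability.

\section{Preliminaries}

\subsection{Effectively compact sets}
A \emph{computable Polish space} is a complete metric space with a dense sequence of \emph{special points} whose distances are uniformly computable. A \emph{basic ball} is an open ball with special centre and rational radius. A \emph{c.e.\ open} set is the union of a c.e.\ family of basic balls, and its complement is $\Pi^0_1$. A map is \emph{computable} if preimages of c.e.\ open sets are uniformly c.e.\ open in its domain. Computable isomorphisms are required to have computable inverses.

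A compact set is \emph{effectively compact} if its finite covers by basic balls can be enumerated. We do not require such a set to contain any computable points.

A computable Polish space is \emph{computably locally compact} if it is covered by uniformly c.e.\ open sets $V_i$ contained in uniformly effectively compact sets $K_i$. For equivalent formulations see \cite{Pauly,MNlc}. A \emph{small set} is a finite union $W$ of basic balls, each formally included in a ball enumerated into some $V_i$. The union $W^+$ of the corresponding closed balls is effectively compact. Whenever a compact set $K$ lies in an open set $O$, there is a small $W$ with $K\sub W\sub W^+\sub O$.

The following facts are standard; see \cite{DM,Pauly}. They hold uniformly and relative to any oracle. Here $K$ is effectively compact and $O$ is c.e.\ open.
\begin{enumerate}
\item[(E1)] The statements $K\sub O$ and $O\ne\emptyset$ are $\Sigma^0_1$. If $K\sub O$, a small set as above can be found.
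\item[(E2)] Effectively compact sets are $\Pi^0_1$. They are closed under finite unions, countable products, computable images, and intersections with $\Pi^0_1$ sets.
\item[(E3)] The set $\{x:\{x\}\times K\sub O\}$ is c.e.\ open.
\item[(E4)] If $K$ is a singleton, its point is computable. Hence a computable injection defined on $K$ has a computable inverse.
\item[(E5)] If the basic balls that meet a non-empty closed set can be enumerated, then the set has a computable dense sequence.
\end{enumerate}
By (E4), an isolated point of a $\Pi^0_1$ subset of a computably locally compact space is computable. In a computable Polish group, the product $VV'$ of c.e.\ open sets is c.e.\ open, since it is the union of the sets $xV'$ with $x\in V$ special.

\subsection{The classical structure theorem}
We use the following results of Gleason, Montgomery, Zippin and Yamabe \cite{Gleason,MZ,Yamabe}; see also \cite{Tao}.

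\begin{theorem}\label{thm:classical}
Let $G$ be locally compact.
\begin{enumerate}
\item $G$ is a Lie group iff it is locally Euclidean, iff some neighbourhood of $1$ contains no non-trivial subgroup.
\item For every neighbourhood $U$ of $1$ there are an open subgroup $H$ and a compact normal subgroup $N\sub U$ of $H$ such that $H/N$ is a Lie group.
\end{enumerate}
\end{theorem}

\section{Approximation by Lie groups: proof of Theorem~\ref{thm:GY}}

\subsection{Discussion and intuition}
For a compact symmetric neighbourhood $A$ of $1$, put
\[Q(A)=\{g: g^j\in A\text{ for all }j\in\ZZ\}.\]
This is the union of the subgroups contained in $A$. It is effectively compact if $A$ is. The subgroup $N$ in Theorem~\ref{thm:classical}(2) has the form $Q(A)$ for a suitable $A$, so we would like to search for this $A$. The obstacle is that being closed under multiplication is not a $\Sigma^0_1$ property of $Q(A)$.

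We therefore search for a finite certificate which forces $Q(A)$ to be a group. The classical theorem shows that a certificate exists, and a convolution argument shows that every certificate is correct. That argument is a quantitative form of the subgroup trapping of Gleason and Yamabe. The certificate is adapted from the trapping conditions of Breuillard, Green and Tao \cite{BGT}.

A second difficulty is that we obtain $N$ only as a $\Pi^0_1$ set, so we cannot compute distances between its cosets directly. We metrize the quotient by means of an $N$-invariant function instead.

\subsection{The certificate}
\begin{lemma}\label{lem:trap}
Let $A$ be a compact symmetric neighbourhood of $1$ in a locally compact group $G$, and let $Q=Q(A)$. Suppose that there are positive integers $M,p$ such that:
\begin{enumerate}
\item[(i)] $A^2$ is covered by $M$ left translates of $A$;
\item[(ii)] if $g,g^2,\dots,g^p\in A^4$, then $g\in A$;
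\item[(iii)] $Q^{2pM+1}\sub A$.
\end{enumerate}
Then $Q$ is a compact normal subgroup of the open subgroup $\langle A\rangle$, and $\langle A\rangle/Q$ is a Lie group.
\end{lemma}

\begin{proof}
The set $Q$ is compact, symmetric and closed under taking powers. By (ii), every subgroup contained in $A^4$ lies in $A$, and hence in $Q$. For $a\in A$ and $q\in Q$ we have $a\langle q\rangle a^{-1}\sub A^3$. So $Q$ is invariant under conjugation by $\langle A\rangle$.

Suppose that $Q$ is not a subgroup. Then $\langle Q\rangle\not\sub A$, so there is a largest $n$ with $Q^n\sub A$. By (iii), $n>2pM$. Let $\mu$ be a left Haar measure and $\lambda$ the left regular representation on real $L^2(G,\mu)$. Put
\[\psi=\frac1n\sum_{j=0}^{n-1}1_{Q^jA},\qquad \varphi(g)=\langle\lambda(g)\psi,\psi\rangle .\]
For $q\in Q$ we have $qQ^jA\sub Q^{j+1}A$, so $\lambda(q)\psi\le\psi+1/n$. Using $q^{-1}$ as well, we get $|\lambda(q)\psi-\psi|\le 1/n$. Both functions vanish outside $Q^nA\sub A^2$. Hence, by (i),
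\[\|\lambda(q)\psi-\psi\|^2\le\varepsilon:=M\mu(A)/n^2\qquad(q\in Q).\]

We claim that $|\varphi(gq)-\varphi(g)|\le\varepsilon$ for $g\in\langle A\rangle$ and $q\in Q$. Write $c_j=\varphi(gq^j)$, $v=\lambda(q)\psi-\psi$ and $q_j=gq^{-j}g^{-1}\in Q$. Then
\[c_{j+1}-c_j=\langle\lambda(gq^j)v,\psi\rangle=\langle\lambda(g)v,\lambda(q_j)\psi\rangle .\]
By the Cauchy--Schwarz inequality, this differs from $c_1-c_0=\langle\lambda(g)v,\psi\rangle$ by at most $\varepsilon$. Thus $|c_J-c_0-J(c_1-c_0)|\le J\varepsilon$ for every $J$. The sequence $(c_J)$ is bounded, so dividing by $J$ and letting $J\to\infty$ proves the claim.

Since $\psi=1$ on $A$, we have $\varphi(1)\ge\mu(A)$. For $g\in Q^{p(n+1)}$ the claim gives
\[|\varphi(g)-\varphi(1)|\le p(n+1)\varepsilon\le \frac{2pM}{n}\mu(A)<\mu(A).\]
So $\varphi(g)>0$. As $\psi$ vanishes outside $A^2$, this forces $g\in A^4$. Therefore every $g\in Q^{n+1}$ satisfies $g,\dots,g^p\in A^4$, and (ii) gives $Q^{n+1}\sub A$. This contradicts the choice of $n$.

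So $Q$ is a normal subgroup of $\langle A\rangle$. A subgroup of $\langle A\rangle/Q$ contained in the image of $A$ lifts to a subgroup contained in $AQ\sub A^4$, and is therefore trivial. Now apply Theorem~\ref{thm:classical}(1).
\end{proof}

\begin{proposition}\label{prop:search}
Given a computably locally compact $G$ and a c.e.\ open $U\ni1$, one can compute a symmetric c.e.\ open set $V\sub U$ and an effectively compact subgroup $Q\sub V$ such that $Q$ is normal in $\langle V\rangle$, the quotient $\langle V\rangle/Q$ is a Lie group, and $Q$ contains every subgroup of $G$ contained in $V$.
\end{proposition}

\begin{proof}
For a small set $W\ni1$ let $V=W\cup W^{-1}$ and $A=W^+\cup(W^+)^{-1}$. Search for $W$, positive integers $M,p$, and special points $x_1,\dots,x_M$ such that
\[A\sub U,\qquad A^2\sub\bigcup_{i\le M}x_iV,\qquad \{g:g,\dots,g^p\in A^4\}\sub V,\qquad Q(A)^{2pM+1}\sub V.\]
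Each condition says that an effectively compact set lies in a c.e.\ open set, so it is $\Sigma^0_1$. If the search succeeds, then Lemma~\ref{lem:trap} shows that $V$ and $Q=Q(A)$ are as required, because $\langle V\rangle/Q$ is open in $\langle A\rangle/Q$.

To see that it succeeds, take $H$ and $N\sub U$ as in Theorem~\ref{thm:classical}(2). Since $H/N$ is a Lie group, there is an open $O\supseteq N$ such that every subgroup contained in $O$ lies in $N$. As $N$ is a compact group, there is a symmetric open $O'$ with $N\sub O'\sub U$ and $(O')^4\sub O$. Choose a small $W$ with $N\sub W\sub W^+\sub O'$. Then $A\sub O'$ and $Q(A)=Q(A^4)=N$.

The translates of $V$ by special points cover $G$, so finitely many of them cover $A^2$. The compact sets $\{g:g,\dots,g^p\in A^4\}$ decrease to $N\sub V$, so one of them lies in $V$. The last condition holds since $N$ is a group.
\end{proof}

\subsection{Quotients by effectively compact subgroups}
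\begin{lemma}\label{lem:quot}
Let $G$ be computably locally compact, $H$ a c.e.\ open subgroup, and $N$ an effectively compact normal subgroup of $H$. One can uniformly compute a computably locally compact presentation of $H/N$ for which the quotient map $\pi$ is computable and effectively proper. A computable map on $H^r$ that factors through $(H/N)^r$ induces a computable map on $(H/N)^r$, uniformly.
\end{lemma}

\begin{proof}
We first carry out Urysohn's construction effectively, as in \cite{Schroder}, using only unions of cosets $xN$. Let $C\sub O$ be such unions, with $C$ effectively compact and $O$ c.e.\ open. Find a small $W$ with $C\sub W\sub W^+\sub O$, and put
\[O'=\{x:xN\sub W\},\qquad C'=W^+N.\]
By (E2) and (E3) these are sets of the same two kinds, and $C\sub O'\sub C'\sub O$. Iterating, we obtain sets $O_t\sub C_t$ between $C$ and $O$ for all dyadic $t\in(0,1)$, with $C_t\sub O_{t'}$ whenever $t<t'$. The function
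\[x\mapsto 1-\inf(\{t:x\in O_t\}\cup\{1\})\]
is computable and constant on cosets. It equals $1$ on $C$ and vanishes outside $O$.

Fix a small $W_0$ with $N\sub W_0$ and $K:=W_0^+\sub H$. Enumerate the small sets $W_1,W_2,\dots$ with $N\sub W_j\sub W_j^+\sub W_0$. Let $f_j$ be the function just constructed for $C=N$ and $O=\{x:xN\sub W_j\}$, and let $f=\sum_{j\ge1}2^{-j}f_j$. Then $f\colon G\to[0,1]$ is computable, $f^{-1}(1)=N$, and $f$ vanishes outside $K$. It is right $N$-invariant. It is also left $N$-invariant, since it vanishes outside $H$ and $N$ is normal in $H$. Define
\[\rho(x,y)=\sup_{z\in G}|f(x^{-1}z)-f(y^{-1}z)|.\]
This is a continuous left-invariant pseudometric on $G$. It is computable: special points $z$ give the lower bounds, and the upper bounds follow from (E1), since only $z\in xK\cup yK$ matter.

We have $\rho(1,y)=0$ for $y\in N$, and $\rho(1,y)\ge1-f(y)$ for all $y$. So for $t<1$ the sets $\{y:\rho(1,y)\le t\}$ are effectively compact subsets of $K$, and they decrease to $N$ as $t\to0$. It follows that $\rho$ induces a compatible metric on $H/N$. All its closed balls of radius less than $1$ are compact, so it is complete. We take the images of the special points of $H$ as special points. Then $\pi$ is computable.

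Let $D$ be a basic ball of $H/N$ with radius less than $1$. Then $\pi^{-1}(D^+)$ is effectively compact, and hence so is its image $D^+$. Thus $H/N$ is computably locally compact. The preimage of an effectively compact set is a $\Pi^0_1$ subset of a finite union of sets $\pi^{-1}(D^+)$, which we can find. So $\pi$ is effectively proper.

Finally, let $F$ be a computable map on $H^r$ that factors through $(H/N)^r$. The induced map sends $D_1^+\times\dots\times D_r^+$ into a c.e.\ open set $E$ iff $\prod_i\pi^{-1}(D_i^+)\sub F^{-1}(E)$. This condition is $\Sigma^0_1$, so the induced map is computable. Applying this to $\pi(xy)$ and $\pi(x^{-1})$ shows that the group operations of $H/N$ are computable.
\end{proof}

\subsection{Formal proof of Theorem~\ref{thm:GY}}
For (1), apply Proposition~\ref{prop:search}, and then Lemma~\ref{lem:quot} with $H=\langle V\rangle$ and $N=Q$.

For (2), let $G$ be computably locally compact and pro-Lie. Let $V_j,Q_j$ be given by Proposition~\ref{prop:search} for the ball of radius $2^{-j}$ about $1$. Put
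\[N_n=\{g\in Q_0: x^{-1}gx\in Q_j\text{ for all special }x\text{ and all }j\le n\}.\]
These sets are uniformly effectively compact. By density, $N_n$ is the largest normal subgroup of $G$ contained in $Q_0\cap\dots\cap Q_n$. Since $G$ is pro-Lie, $V_0\cap\dots\cap V_n$ contains a compact normal subgroup $N'$ with $G/N'$ a Lie group. Then $N'\sub Q_j$ for $j\le n$, so $N'\sub N_n$. Hence $L_n=G/N_n$ is a Lie group.

Lemma~\ref{lem:quot} presents the groups $L_n$ and the maps $\pi_n\colon G\to L_n$, and it shows that the maps $L_{n+1}\to L_n$ are computable. They are effectively proper, since the preimage of $C\sub L_n$ is $\pi_{n+1}(\pi_n^{-1}(C))$. The compact groups $N_n$ decrease to $\{1\}$, so $(\pi_n)$ is a topological isomorphism from $G$ onto $\varprojlim L_n$. It is computable. Its inverse is computable by (E4), because $\bigcap_n\pi_n^{-1}(y_n)$ is a singleton which is effectively compact relative to $(y_n)$.

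Conversely, let $(L_n)$ be a computable pro-Lie presentation. Its limit is closed in $\prod_n L_n$. A box $B_0\times\dots\times B_n\times\prod_{j>n}L_j$ meets the limit iff some point of $L_n$ projects into every $B_i$, and this is $\Sigma^0_1$. By (E5) the limit is a computable Polish group. The preimage in the limit of an effectively compact subset of $L_0$ is a $\Pi^0_1$ subset of the product of its preimages in the groups $L_n$. By (E2) it is effectively compact. So the limit is computably locally compact. \qed

\section{The Lie case: proof of Theorem~\ref{thm:Lie}}

Throughout this section, finitely many neighbourhoods and rational constants are fixed non-uniformly. The idea for (1) is that square roots near $1$ are unique, and therefore computable. For (2), we show that the isomorphisms between two presentations form a finite-dimensional $\Pi^0_1$ class which is real-analytic.

\subsection{Computing the exponential map}
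Let $\mathfrak l$ be the Lie algebra of $L$ and $d$ its dimension. Choose open Euclidean balls $E'\sub E$ about $0$ in $\mathfrak l$ and a small set $W$ such that $\exp$ is a diffeomorphism of $2E$ onto an open set and
\[\exp(E')\sub W\sub W^+\sub\exp(E).\]
For $X\in E'$, the only square root of $\exp X$ in $W^+$ is $\exp(X/2)$. By (E4), the map $\exp X\mapsto\exp(X/2)$ is computable on $\exp(E')$.

Choose special points $\exp X_1,\dots,\exp X_d$ such that $X_1,\dots,X_d\in E'$ form a basis. We use this basis to identify $\mathfrak l$ with $\RR^d$. The points $\exp(tX_i)$ are uniformly computable for dyadic $t$. The sets
\[C_m=\{g: g,g^2,g^4,\dots,g^{2^m}\in W^+\}\]
are effectively compact. They lie in $\exp(2^{-m}E)$, and they contain $\exp(tX_i)$ for $|t|\le2^{-m}$. If $t_m$ is a dyadic rational within $2^{-m}$ of a real $t$, then $\exp(tX_i)$ is the only point of $\bigcap_m\exp(t_mX_i)C_m$. By (E4), $t\mapsto\exp(tX_i)$ is computable.

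Hence $\Phi(t_1,\dots,t_d)=\exp(t_1X_1)\cdots\exp(t_dX_d)$ is computable. It is a diffeomorphism near a small closed rational cube $I$ about $0$, and $\Phi^{-1}$ is computable on $\Phi(I)$ by (E4). Since $\Phi^{-1}(\exp Y)=Y+O(|Y|^2)$, we have
\[Y=2^m\,\Phi^{-1}(\exp(2^{-m}Y))+O(2^{-m}),\]
uniformly for $Y$ near $0$. The point $\exp(2^{-m}Y)$ is obtained from $\exp Y$ by taking $m$ square roots. So $\log$ is computable on $B^+$ for some small basic ball $B\ni1$. By (E4), $\exp$ is computable near $0$. It is computable everywhere because $\exp X=\exp(2^{-m}X)^{2^m}$. Finally,
\[[X_i,X_j]=n^2\log\big(\exp(\tfrac{X_i}n)\exp(\tfrac{X_j}n)\exp(-\tfrac{X_i}n)\exp(-\tfrac{X_j}n)\big)+O(1/n),\]
so the structure constants are computable. This proves (1).

\subsection{Computable points of analytic sets}
\begin{lemma}\label{lem:analytic}
Let $\Omega\sub\RR^m$ be an open rational box. Let $Z\ne\emptyset$ be the set of common solutions in $\Omega$ of a family of equations $F_i(z)=F_i'(z)$, where $F_i,F_i'$ are real-analytic maps from $\Omega$ to an analytic manifold. If $\Omega\setminus Z$ is c.e.\ open, then $Z$ contains a computable point.
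\end{lemma}

\begin{proof}
Choose $z\in Z$ and an analytic submanifold $P\sub\Omega$ that contains all points of $Z$ near $z$, with $\dim P$ as small as possible. We may assume that $P$ is connected and covered by one chart. We claim that $P\sub Z$.

Fix one of the equations. On a small neighbourhood $\Omega'$ of $z$, with $Z\cap\Omega'\sub P$, it says that finitely many analytic functions vanish. Suppose that one of them, $f$, does not vanish on $P$ near $z$. Then some partial derivative of $f|_P$ is non-zero at $z$. Take a partial derivative of least order which is non-zero at some $z'\in Z\cap\Omega'$. Its order is positive, so it is a first derivative of a function $f'$ on $P\cap\Omega'$ that vanishes on $Z\cap\Omega'$. Near $z'$, the zero set of $f'$ is a submanifold of smaller dimension containing $Z$, a contradiction. So the equation holds on $P$ near $z$, and then on all of $P$ by analytic continuation.

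Thus $Z$ coincides near $z$ with $P$, which is locally the graph of a function of some of the coordinates. Fixing suitable rational values of these coordinates gives an isolated point of a $\Pi^0_1$ set. This point is computable.
\end{proof}

\subsection{Computable categoricity}
Let $L,L'$ be computably locally compact presentations of the same compactly generated Lie group, with identity components $L_0,L_0'$. Apply (1) to both. Choose special points $g_1,\dots,g_r$ of $L$ that generate $L/L_0$. A continuous homomorphism $\theta\colon L\to L'$ is determined by its \emph{datum} $(\alpha,\bar y)$, where $\alpha$ is the matrix of its differential and $y_i=\theta(g_i)$.

Consider words $w$ in the letters $g_i^{\pm1}$ and $\exp X$ with $X\in\QQ^d$. Their values $w^L$ form a dense subgroup of $L$. For any $d\times d$ matrix $\alpha$ and any $\bar y\in(L')^r$, let $w(\alpha,\bar y)\in L'$ be the result of replacing $g_i$ by $y_i$ and $\exp X$ by $\exp(\alpha X)$. We claim that $(\alpha,\bar y)$ is a datum iff
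\begin{equation}\label{eq:datum}
w(\alpha,\bar y)=\exp(\alpha\log w^L)\quad\text{for all }w\text{ with }w^L\in B.
\end{equation}
Necessity is clear. If \eqref{eq:datum} holds, then $w^L\mapsto w(\alpha,\bar y)$ is a well-defined homomorphism on a dense subgroup, and it agrees with $\exp\circ\,\alpha\circ\log$ near $1$. So it extends to a continuous homomorphism $\theta$ with the given datum. Moreover, $\theta$ is computable if its datum is. Indeed, given $x$, find $w$ with $x'=(w^L)^{-1}x\in B$; then $\theta(x)=w(\alpha,\bar y)\exp(\alpha\log x')$.

Fix a topological isomorphism $\theta_0\colon L\to L'$. Every homomorphism $\theta$ whose datum is close enough to that of $\theta_0$ is also an isomorphism. First, $\theta$ induces the same bijection $L/L_0\to L'/L_0'$ as $\theta_0$. Second, $\alpha$ is invertible, so $\theta\colon L_0\to L_0'$ is a covering map. Third, $\theta$ is uniformly close to $\theta_0$ on finitely many loops generating $\pi_1(L_0)$. So it induces the same isomorphism of fundamental groups, and the covering is bijective.

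Near the datum of $\theta_0$, use coordinates $(\alpha,Y_1,\dots,Y_r)$, where $y_i=z_i\exp Y_i$ and $z_i$ is a special point close to $\theta_0(g_i)$. In these coordinates \eqref{eq:datum} is a c.e.\ family of equations between computable analytic maps. Lemma~\ref{lem:analytic}, applied in a small box, gives an isomorphism $\theta$ with computable datum. So $\theta$ is computable.

The preimage under $\theta$ of a special point is a $\Pi^0_1$ singleton, hence computable, and $\alpha^{-1}$ is computable. So $\theta^{-1}$ also has a computable datum. This proves (2). \qed

\section{The compact case: proof of Theorem~\ref{thm:TK}}

\subsection{Informal explanation of the proof}
The Peter--Weyl theorem embeds $G$ computably in a product of orthogonal groups. We would like to take for $G^\vee$ the polynomial functions on the image. But the matrix entries are known only approximately, and by Theorem~\ref{thm:counter} we cannot hope to identify the Lie quotients of $G$.

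The way out is to consider only the integrals of monomials of bounded degree. Up to conjugation, these integrals admit just finitely many possibilities. So a small conjugation makes them algebraic, and we can recognize when this has been achieved. We treat one degree after another, keeping the integrals already fixed, and the conjugations converge. Once the Haar integral of every polynomial is known exactly, equality becomes decidable, since $a=0$ iff $h(a^2)=0$.

\subsection{Background}
We use the following classical facts.
\begin{enumerate}
\item[(B1)] $R(G)$ is dense in $C(G,\RR)$. It is the orthogonal direct sum of its minimal two-sided ideals under $\star$. These are countable in number, finite-dimensional and unital. The matrix entries of any family of orthogonal representations that separates points generate $R(G)$ as an algebra \cite[\S27]{HR}.
\item[(B2)] (Tannaka.) Every unital $\RR$-algebra homomorphism $R(G)\to\RR$ is evaluation at a point of $G$ \cite[\S30]{HR}.
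\item[(B3)] A finite-dimensional representation of a compact Lie group has only finitely many conjugacy classes of isotropy groups \cite{Mostow}.
\item[(B4)] (Tarski.) $\kk$ is an elementary subfield of $\RR$, and first-order statements about $\RR$ with parameters in $\kk$ are decidable \cite{BCR}.
\end{enumerate}
Below, ``definable'' means definable in the field $\RR$ with parameters in $\kk$. By (B4), the points with coordinates in $\kk$ are dense in every definable set.

Let $\cA$ be an algebraic form. The inner product $h(ab)$ is $\kk$-valued on $\cA$, so the Gram--Schmidt process can be carried out inside $\cA$. Hence $\cA$ has an orthonormal $\kk$-basis which is an $\RR$-basis of $R(G)$. In particular $\cA$ is countable, and for $b\in R(G)$,
\begin{equation}\label{eq:member}
b\in\cA\iff h(bc)\in\kk\text{ for all }c\in\cA .
\end{equation}

\subsection{Computing the dual}\label{ss:12}
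Let $G$ be effectively compact. Then $h$ is computable, uniformly in the presentation \cite{Rute,PSZ}. The first step is an effective Peter--Weyl theorem; compare \cite{CS}.

\begin{lemma}\label{lem:PW}
One can compute integers $d_i\ge1$ and homomorphisms $\pi_i\colon G\to O(d_i)$, for $i\ge1$, that together separate the points of $G$.
\end{lemma}

\begin{proof}
Let $f_n(x)=\max(0,\,2^{-n}-d(x,1)-d(x^{-1},1))$, and define $T_n\xi=\xi\star f_n\star f_n$ on real $L^2(G)$. This is a positive compact operator which commutes with the left translations $\lambda(g)$. Its kernel is a computable function on $G\times G$. So we can approximate $T_n$ in norm by symmetric finite-rank operators whose non-zero eigenvalues we can compute.

We can therefore enumerate the rationals $t>0$ outside the spectrum of $T_n$, each with a lower bound for its distance from the spectrum. For such $t$, the spectral projection $P$ onto the eigenvalues above $t$ is computable, by approximating a continuous cut-off function with polynomials. Its rank is the number of eigenvalues above $t$ of a sufficiently good approximant. Search for that many vectors whose images under $P$ have non-zero Gram determinant, and orthonormalize the images to obtain a basis $(e_j)$ of the range. Then $g\mapsto(\langle\lambda(g)e_l,e_j\rangle)_{j,l}$ is a computable orthogonal representation. List those of positive dimension.

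If $g\ne1$, then $\lambda(g)f_n\ne f_n$ for large $n$. The function $f_n$ lies in the closure of the range of $\xi\mapsto\xi\star f_n$, which is also the closure of the range of $T_n$. So $g$ acts non-trivially in one of the listed representations.
\end{proof}

Let $\OO=\prod_i O(d_i)$ and $\pi=(\pi_i)\colon G\to\OO$. For $s\ge0$, let $\rho_s$ be the natural representation of $\OO$ on
\[E_s=\bigoplus_{j=0}^s\big(\RR^{d_1}\oplus\dots\oplus\RR^{d_s}\big)^{\otimes j}.\]
Then $E_s$ is an invariant coordinate subspace of $E_{s+1}$. Every monomial in the matrix entries on $\OO$ is an entry of some $\rho_s$. The matrices
\[P_s=\int_G\rho_s(\pi(g))\,dg\]
are uniformly computable, and $P_s$ is the $E_s$-block of $P_{s+1}$. For $u\in\OO$ write $u\cdot P=\rho_s(u)P\rho_s(u)^{-1}$. Replacing $\pi$ by $u\pi u^{-1}$ replaces $P_s$ by $u\cdot P_s$.

\begin{proposition}\label{prop:straight}
One can compute a point $u\in\OO$ and matrices $Q_s$ over $\kk$, given exactly, such that $u\cdot P_s=Q_s$ for all $s$.
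\end{proposition}

Let $X_s$ be the set of orthogonal projections onto subspaces of $E_s$ that are the fixed space of some subgroup of $\OO$. Clearly $P_s\in X_s$.

\begin{claim}\label{claim:orbits}
$X_s$ is definable, uniformly in $s$. It is a finite union of $\OO$-orbits, each of which is definable and open in $X_s$.
\end{claim}

\begin{proof}
The group $\OO$ acts on $E_s$ through the compact Lie group $\prod_{i\le s}O(d_i)$. An orthogonal projection $P$ lies in $X_s$ iff its range is the fixed space of the group $\{u:\rho_s(u)P=P\}$. This is a first-order condition.

The latter group is the isotropy group of $P$ for the action on matrices by left multiplication. By (B3), these groups fall into finitely many conjugacy classes. Conjugate groups give projections in the same orbit, so there are finitely many orbits. They are compact, and therefore open in $X_s$. By (B4), a finite system of orbit representatives can be chosen over $\kk$. So each orbit is definable.
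\end{proof}

A \emph{box} in $\OO$ is obtained by restricting finitely many entries to rational open intervals. For a matrix $Q\in X_s$ over $\kk$ and a box $B$, consider the statement
\begin{equation}\label{eq:star}
u\cdot P_s=Q\quad\text{for some }u\in B.
\end{equation}

\begin{claim}\label{claim:ce}
The statement \eqref{eq:star} is $\Sigma^0_1$, uniformly in $s$, $Q$ and $B$.
\end{claim}

\begin{proof}
It says that $P_s$ lies in the definable set $Y=\{u^{-1}\cdot Q:u\in B\}$. The map from a compact group onto one of its orbits is open. So $Y$ is open in $X_s$, by Claim~\ref{claim:orbits}. Since $P_s\in X_s$, we have $P_s\in Y$ iff there is a rational open ball $D\ni P_s$ with $D\cap X_s\sub Y$. This inclusion is decidable by (B4).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:straight}]
\emph{Construction.} Start with $Q_0=P_0=(1)$ and $B_0=\OO$. Suppose that $Q_s$ and $B_s$ satisfy \eqref{eq:star}. Search for a matrix $Q_{s+1}\in X_{s+1}$ over $\kk$ and a box $B_{s+1}$ such that:
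\begin{enumerate}
\item[(a)] the $E_s$-block of $Q_{s+1}$ is $Q_s$;
\item[(b)] $\overline{B_{s+1}}\sub B_s$, and $B_{s+1}$ has diameter less than $2^{-s}$ in the product metric;
\item[(c)] $Q_{s+1}$ and $B_{s+1}$ satisfy \eqref{eq:star} at level $s+1$.
\end{enumerate}
These conditions are $\Sigma^0_1$, by Claim~\ref{claim:ce}.

\emph{Verification.} We show that the search ends. Fix $u'\in B_s$ with $u'\cdot P_s=Q_s$, and let $S\le\OO$ be the stabilizer of $Q_s$. The orbit $Z=Su'\cdot P_{s+1}$ consists of those points of $\OO\cdot P_{s+1}$ whose $E_s$-block is $Q_s$. So $Z$ is definable, by Claim~\ref{claim:orbits}. The set
\[\{vu'\cdot P_{s+1}:v\in S,\ vu'\in B_s\}\]
is non-empty and open in $Z$. Hence it contains a matrix $Q_{s+1}=vu'\cdot P_{s+1}$ over $\kk$. A sufficiently small box around $vu'$ serves as $B_{s+1}$.

By (b), the boxes shrink to a computable point $u$. For $t\ge s$, conditions (a) and (c) give a point $u_t\in B_t$ with $u_t\cdot P_s=Q_s$. Since $u_t\to u$, we get $u\cdot P_s=Q_s$.
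\end{proof}

Replace $\pi$ by $u\pi u^{-1}$. Let $\cA$ be the unital $\kk$-algebra generated by the matrix entries of the $\pi_i$. By (B1) it spans $R(G)$. By Proposition~\ref{prop:straight}, $h(\cA)\sub\kk$, and $h(a)$ can be computed exactly from any polynomial that represents $a$. So equality in $\cA$ is decidable: $a=b$ iff $h((a-b)^2)=0$.

Let $(\sigma_{ij})$ be the entries of the orthogonal representation $\rho_s\circ\pi$. For $b\in\cA$,
\[(\sigma_{ij}\star b)(x)=\int\sigma_{ij}(xz^{-1})\,b(z)\,dz=\sum_l h(\sigma_{jl}b)\,\sigma_{il}(x).\]
Such entries span $\cA$ over $\kk$. So $\cA$ is closed under $\star$, and $\star$ is computable. Thus $\cA$ is a computable algebraic form, and its elements are uniformly computable functions on $G$.

Every compact Polish group is effectively compact relative to some oracle. Relativizing the construction therefore shows that algebraic forms always exist.

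\subsection{Recovering the group}\label{ss:21}
Suppose that we are given a computable copy of an algebraic form $\cA$ of $G$. The constants $\kk\cdot1=\{a:a\star1=a\}$ form a computable subfield. Its order is decidable, by searching for square roots, so we can compute the real value of each constant. As $a\star1=h(a)\cdot1$, we can compute $h$ exactly.

\begin{claim}\label{claim:coproduct}
Given $a\in\cA$, we can compute an integer $M_a\ge\sup|a|$ and elements $b_j,e_j\in\cA$ such that $a(xy)=\sum_{j\le r}b_j(x)e_j(y)$ for all $x,y\in G$.
\end{claim}

\begin{proof}
The span of the left translates of $a$ is $R(G)\star a$. It is finite-dimensional and spanned by $\cA\star a$, so it has an orthonormal basis $e_1,\dots,e_r$ in $\cA$. The function $\sum_je_j^2$ is left-invariant, and hence equal to the constant $r$. Write $a=\sum_jc_je_j$ with $c_j\in\kk$. Then
\[r\sum_jc_j^2-a^2=\sum_{i<j}(c_ie_j-c_je_i)^2 .\]
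So for some positive integer $M$, the element $M^2-a^2$ is a sum of squares in $\cA$. We search for any such identity and set $M_a=M$.

Next, $a(xy)=\sum_jb_j(x)e_j(y)$, where $b_j(x)=\int a(xy)e_j(y)\,dy$ lies in $R(G)$. For $c\in\cA$ we have $h(b_jc)=h(a\cdot(c\star e_j))\in\kk$. So $b_j\in\cA$ by \eqref{eq:member}. For arbitrary $b_j,e_j\in\cA$, the squared $L^2(G\times G)$-norm of $a(xy)-\sum_jb_j(x)e_j(y)$ equals
\begin{equation}\label{eq:norm}
h(a^2)-2\sum_jh\big(a\cdot(b_j\star e_j)\big)+\sum_{i,j}h(b_ib_j)\,h(e_ie_j).
\end{equation}
We can decide whether this number is $0$. So suitable elements can be found by search.
\end{proof}

Let $\Sigma\sub\RR^{\cA}$ be the set of unital ring homomorphisms $\cA\to\RR$. Each of them is the identity on $\kk$, since it preserves the order and fixes $\QQ$. So it extends to an $\RR$-algebra homomorphism on $R(G)$. By (B2), evaluation is a homeomorphism of $G$ onto $\Sigma$. The set $\Sigma$ is $\Pi^0_1$ and lies in $\prod_a[-M_a,M_a]$. Hence it is effectively compact.

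Haar measure has full support. So a rational box $\{\chi:|\chi(a_j)-q_j|<t_j\text{ for }j\le n\}$ meets $\Sigma$ iff
\[\int_G\prod_{j\le n}\max\big(0,\,t_j-|a_j(g)-q_j|\big)\,dg>0 .\]
To compute this integral, we approximate the integrand by rational polynomials in $a_1,\dots,a_n$, uniformly on $\prod_j[-M_{a_j},M_{a_j}]$, and apply $h$. By (E5), $\Sigma$ is a computable Polish space.

Multiplication on $\Sigma$ is given by $(\chi\chi')(a)=\sum_j\chi(b_j)\chi'(e_j)$, with $b_j,e_j$ as in Claim~\ref{claim:coproduct}. So it is computable. Inversion is computable by (E4), as $\chi^{-1}$ is the unique $\chi'$ with $\chi\chi'\chi=\chi$. Thus $\Sigma$ is an effectively compact presentation of $G$.

In view of \eqref{eq:norm}, the definition of the topological group $\Sigma$ uses only the abstract structure $(\cA;+,\cdot,\star,1)$. So every algebraic form, computable or not, determines $G$. If $\cA$ was computed from a presentation of $G$ as in Subsection~\ref{ss:12}, then the evaluation map $G\to\Sigma$ is computable. By (E4) it is a computable isomorphism.

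\subsection{Uniqueness of the dual}
It remains to show that any two algebraic forms $\cA,\cA'$ of $G$ are isomorphic.

We first check that each minimal ideal in (B1) has a basis in $\cA$. For $a\in\cA$, the ideal $I=R(G)\star a\star R(G)$ is a finite sum of minimal ideals, contains $a$, and has a basis in $\cA$. In this basis the structure constants of $\star$ lie in $\kk$. The central idempotents of $I$ form a finite definable set, so they lie in $\cA$. Convolving the basis with them gives spanning sets in $\cA$ for the minimal ideals inside $I$. Every minimal ideal occurs in some such $I$, because $\cA$ spans $R(G)$. The same holds for $\cA'$.

Let $V_n$ be the sum of the first $n$ minimal ideals, or of all of them if there are fewer than $n$. Let $\Gamma_m$ be the group of linear automorphisms of $V_m$ that preserve the subspaces $V_n$ for $n\le m$, the operation $\star$, and the forms $h(ab)$ and $h(abc)$. This is a compact Lie group. For fixed $n$, the images of the restriction maps $\Gamma_m\to\Gamma_n$ form a descending chain of closed subgroups of $\Gamma_n$. The chain therefore stabilizes at a subgroup $\Gamma_n'$, and the restriction maps $\Gamma'_{n+1}\to\Gamma'_n$ are onto.

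Write linear maps $V_n\to V_n$ as matrices, using a basis from $\cA$ in the domain and a basis from $\cA'$ in the range. Then the non-empty sets $\Gamma_n'$ and the restriction maps between them are definable. By (B4), we can successively choose $\gamma_n\in\Gamma_n'$ with entries in $\kk$, each extending the previous one. Their union $\gamma$ is a linear isometry of $R(G)$ onto itself which maps $\cA$ onto $\cA'$ and preserves $\star$. For all $a,b,c\in R(G)$,
\[h(\gamma(ab)\gamma(c))=h(abc)=h(\gamma(a)\gamma(b)\gamma(c)).\]
Hence $\gamma(ab)=\gamma(a)\gamma(b)$, and $\gamma$ restricts to an isomorphism $\cA\to\cA'$. This completes the proof of Theorem~\ref{thm:TK}. \qed

\section{A compact counterexample. Proof of Theorem~\ref{thm:counter}}

\subsection{An informal description}
Finitely many approximations cannot distinguish the circle $\TT$ from a large finite subgroup of it. In an abelian group this ambiguity can be absorbed, because one circle can play the role of another. We prevent this by letting finite groups act irreducibly on tori of different dimensions.

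\subsection{Formal proof}
Let $S$ be the halting set, with a computable enumeration. Put $C_n=\TT$ if $n\notin S$. If $n$ enters $S$ at stage $s$, let $C_n$ be the subgroup of $\TT$ of order $2^s$. The groups $C_n$ are uniformly $\Pi^0_1$. They also have uniformly computable dense sequences: list the subgroup of order $2^s$ whenever $n$ has not entered $S$ before stage $s$.

Let $F_n$ be the group of signed permutation matrices of size $2^n$. Define
\[G_n=(C_n)^{2^n}\rtimes F_n,\qquad G=\prod_{n\ge0}G_n .\]
Then $G$ is a $\Pi^0_1$ subgroup, with a computable dense sequence, of the effectively compact group $\prod_n(\TT^{2^n}\rtimes F_n)$. So $G$ is an effectively compact group. For $n\notin S$, let $T_n=\TT^{2^n}$ be the identity component of $G_n$.

Let $N$ be a closed normal subgroup with $G/N$ a Lie group. Since $G/N$ has no small subgroups, $N$ contains $\prod_{n>r}G_n$ for some $r$. The Lie algebra of $\prod_{n\le r}G_n$ is the direct sum of the spaces $\RR^{2^n}$ with $n\le r$ and $n\notin S$. These are irreducible and pairwise non-isomorphic representations of $\prod_{n\le r}F_n$. The Lie algebra of $N\cap\prod_{n\le r}G_n$ is an invariant subspace, so it is the sum of some of them. Therefore
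\[\dim G/N=\sum\{2^n: n\notin S\text{ and }T_n\not\sub N\}.\]

Now let $(N_m)$ be as in the theorem. Since the $N_m$ have trivial intersection, no $T_n$ lies in all of them. So $n\notin S$ iff $2^n$ occurs in the binary expansion of $\dim G/N_m$ for some $m$. The complement of $S$ is thus c.e.\ relative to the function $m\mapsto\dim G/N_m$, which therefore computes $S$. \qed

\section{Consequences. Proof of Corollary~\ref{cor:class}}

Part (2) is the relativization of Theorem~\ref{thm:TK}, the countable structure being $G^\vee$.

Part (1) means that there are arithmetical predicates which answer the two problems correctly on all indices of computable Polish groups. Such a group $G$ is locally compact iff, for some basic ball $B\ni1$, the special points of $B$ form a totally bounded set. This is arithmetical.

For such a ball, $K=\overline B$ is effectively compact relative to $0'$. Indeed, finitely many basic balls cover $K$ iff, after decreasing their radii by some positive rational, the corresponding closed balls contain all special points of $B$. This condition is $\Sigma^0_2$. Translating $B$ and $K$ by special points shows that $G$ is computably locally compact relative to $0'$.

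By Theorem~\ref{thm:classical}(1), $G$ is a Lie group iff $B$ can be chosen so that the $0'$-effectively compact set $\{g:g^j\in K\text{ for all }j\in\ZZ\}$ lies in every basic ball containing $1$. It is compactly generated iff $B$ and finitely many special points generate a subgroup that contains all special points. Both conditions are arithmetical.

By Theorem~\ref{thm:Lie}(2) relative to $0'$, two such groups are topologically isomorphic iff there are mutually inverse $0'$-computable homomorphisms between them. A $0'$-computable map is described by a $0'$-c.e.\ family of pairs $(D,D')$ of basic balls, read as ``$D$ is mapped into $\overline{D'}$''. Such a family describes a total continuous map if two conditions hold. First, whenever two balls $D$ meet, the distance between the centres of their partners is at most the sum of the partners' radii. Second, for each $n$, every translate of $K$ by a special point is covered by balls $D$ whose partners have radius less than $2^{-n}$. Both conditions are arithmetical, and every total $0'$-computable map has such a description. The homomorphism and inverse identities need only be checked on special points. So the isomorphism problem is arithmetical. \qed

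\begin{thebibliography}{99}

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{BGT} E.~Breuillard, B.~Green and T.~Tao, The structure of approximate groups, \emph{Publ. Math. IH\'ES} 116 (2012), 115--221.

\bibitem{Chevalley} C.~Chevalley, \emph{Theory of Lie groups I}, Princeton University Press, 1946.

\bibitem{CS} T.~Coquand and B.~Spitters, A constructive proof of the Peter--Weyl theorem, \emph{Math. Log. Q.} 51 (2005), 351--359.

\bibitem{Dobritsa} V.~Dobritsa, Some constructivizations of abelian groups, \emph{Siberian Math. J.} 24 (1983), 167--173.

\bibitem{DM} R.~Downey and A.~Melnikov, Computably compact metric spaces, \emph{Bull. Symb. Log.} 29 (2023), 170--263.

\bibitem{Gleason} A.~Gleason, Groups without small subgroups, \emph{Ann. of Math.} 56 (1952), 193--212.

\bibitem{HR} E.~Hewitt and K.~Ross, \emph{Abstract harmonic analysis II}, Springer, 1970.

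\bibitem{Inoue} T.~Inou\'e, Constructive Peter--Weyl theory: what is known and what remains open, arXiv:2603.17618.

\bibitem{KMN} H.~T.~Koh, A.~Melnikov and K.~M.~Ng, Computable topological groups, arXiv:2209.04617.

\bibitem{LaRoche} P.~La Roche, Effective Galois theory, \emph{J. Symb. Log.} 46 (1981), 385--392.

\bibitem{LMN} M.~Lupini, A.~Melnikov and A.~Nies, Computable topological abelian groups, \emph{J. Algebra} 615 (2023), 278--327; arXiv:2105.12897.

\bibitem{Mel} A.~Melnikov, Computable topological groups and Pontryagin duality, \emph{Trans. Amer. Math. Soc.} 370 (2018), 8709--8737.

\bibitem{MeMo} A.~Melnikov and A.~Montalb\'an, Computable Polish group actions, \emph{J. Symb. Log.} 83 (2018), 443--460.

\bibitem{MNg} A.~Melnikov and K.~M.~Ng, Separating notions in effective topology, \emph{Internat. J. Algebra Comput.} 33 (2023).

\bibitem{MNtdlc} A.~Melnikov and A.~Nies, Computably totally disconnected locally compact groups, arXiv:2204.09878.

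\bibitem{MNlc} A.~Melnikov and A.~Nies, Computably locally compact groups and their closed subgroups, arXiv:2407.19440.

\bibitem{MZ} D.~Montgomery and L.~Zippin, \emph{Topological transformation groups}, Interscience, 1955.

\bibitem{Mostow} G.~D.~Mostow, On a conjecture of Montgomery, \emph{Ann. of Math.} 65 (1957), 513--516.

\bibitem{Pauly} A.~Pauly, Effective local compactness and the hyperspace of located sets, arXiv:1903.05490.

\bibitem{PSZ} A.~Pauly, D.~Seon and M.~Ziegler, Computing Haar measures, \emph{CSL 2020}, LIPIcs 152, 34:1--34:17; arXiv:1906.12220.

\bibitem{Rute} J.~Rute, On the computability of compact groups, in \emph{Logic Blog 2016} (A.~Nies, ed.), arXiv:1703.01573.

\bibitem{Schroder} M.~Schr\"oder, Effective metrization of regular spaces, in \emph{Computability and Complexity in Analysis}, Informatik Berichte 235, FernUniversit\"at Hagen, 1998.

\bibitem{Smith} R.~Smith, Effective aspects of profinite groups, \emph{J. Symb. Log.} 46 (1981), 851--863.

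\bibitem{Tao} T.~Tao, \emph{Hilbert's fifth problem and related topics}, Graduate Studies in Mathematics 153, Amer. Math. Soc., 2014.

\bibitem{Yamabe} H.~Yamabe, A generalization of a theorem of Gleason, \emph{Ann. of Math.} 58 (1953), 351--365.

\end{thebibliography}

\end{document}
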